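# The Wilson–Fisher Fixed Point from a Solvable Fuzzy Sphere Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence that fuzzy sphere models realize interacting three-dimensional conformal field theories (CFTs) rests on numerics and effective field theory. We give a model for which the state-operator correspondence can be proved in the $1/N$ expansion. It consists of lowest Landau level fermions with two-body contact interactions and $O(N)$ symmetry. At an explicit critical field, its entire low-energy spectrum converges to that of the Wilson–Fisher CFT as first $N$ and then the number of orbitals tend to infinity. At order $1/N$, after calibrating the field and the velocity, its levels give $\Delta_\phi=\frac12+\frac{4}{3\pi^2N}$, the integer spacing of the whole tower $\partial^\ell\phi$, the dimensions of all symmetric tensors, and an unrenormalized current.

## 1. INTRODUCTION

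A CFT quantized on a sphere has one energy eigenstate for each scaling operator, with a gap proportional to the scaling dimension [1]. Fuzzy sphere regularization turned this fact into a practical method in $2+1$ dimensions [2]. Fermions in the lowest Landau level (LLL) have a finite Hilbert space and exact rotation symmetry, and small systems already display the Ising spectrum. The $O(N)$ Wilson–Fisher (WF) transitions have been realized for small $N$ in the same way [4–6]. The review by He and Zhu [3] surveys these results and names the construction of tractable large-$N$ models as an open problem.

Analytic understanding has grown since the first numerical studies. The algebra of projected densities and its approximate oscillators were studied in References 7 and 8. Dedushenko connected the known models to effective field theories and located a nonrelativistic $z=2$ critical point exactly [9]. Mizohata, Seko, and Tsuchiya recast the Ising model as a matrix model and found numerically no sign of UV-IR mixing [10]. To our knowledge, no interacting conformal spectrum, and no anomalous dimension, has been derived from an LLL Hamiltonian.

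Here we obtain (a) the large-$N$ solution of a local LLL model at every system size; (b) its critical field in closed form; (c) convergence of its full low-energy spectrum to the $N=\infty$ WF spectrum; and (d) the $1/N$ anomalous dimensions of infinitely many operators. The expansion in $1/N$ is always made at fixed size, and the size is then sent to infinity in each coefficient.

The CFT data we recover are well known [11]. What is new is their derivation from the microscopic fermions. Cardy showed that the large-$N$ gap equation on a sphere selects the conformal mass [1] (see also [12]). The continuum large-$N$ spectrum on the torus and the bubble on the sphere are discussed in References 13 and 14. We also use boson representations of pair operators [15] and localization in Fock space [16].

## 2. A SHORT REVIEW OF THE LARGE-$N$ FIXED POINT

### 2.1. Operator Spectrum

At $N=\infty$ each component of $\phi$ supplies a tower of states with $(\Delta,\text{spin})=(\ell+\frac12,\ell)$. Symmetric pairs of tower states decompose into a scalar multiplet with $\Delta=1$ and conserved currents of spins $2,4,\dots$. At the WF point this scalar is replaced by $\sigma$, with $\Delta=2$ [17]. A scalar multiplet consists of one state $(\Delta+L+2j,L)$ for each $L,j\ge0$.

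The operators invariant under $O(N-r)$ therefore form a bosonic Fock space $\mathfrak F_r$, generated by $r$ towers, the $\sigma$ multiplet, and the even-spin current multiplets. Every tensor representation of $O(N)$ is visible for some $r$.

### 2.2. Kernels on the Cylinder

Let $k_\Delta=(2\cosh\tau-2\cos\theta)^{-\Delta}$, and let $\langle\cdot\rangle_{S^2}$ denote the average over the sphere. For $0<\Delta<\frac32$ and $|\mathrm{Im}\,\omega|<L+\Delta$,

$$
\hat k_\Delta(L,\omega)\equiv\int d\tau\,e^{i\omega\tau}\langle P_Lk_\Delta\rangle_{S^2}
=\frac{\sqrt\pi\,\Gamma(\frac32-\Delta)}{4\,\Gamma(\Delta)}\prod_\pm\frac{\Gamma(\frac{L+\Delta\pm i\omega}2)}{\Gamma(\frac{L+3-\Delta\pm i\omega}2)} .\tag{1}
$$

This is the Weyl transform of the standard formula for convolving $|x|^{-2\Delta}$ with a homogeneous function [18]. For other arguments, $\hat k_\Delta$ denotes the right-hand side.

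The free propagator is $k_{1/2}=\sum_\ell P_\ell\,e^{-(\ell+1/2)|\tau|}$, and its bubble is $\Pi_L(\omega)=\frac12\hat k_1(L,\omega)$. Equation 1 gives

$$
\frac1{\Pi_L}=-\frac{16}{\pi^2}\hat k_2,\qquad \frac1{\Pi_0(0)}=\frac8{\pi^2},\qquad \frac1{\Pi_1(i)}=\frac{16}{\pi^2},\tag{2}
$$

$$
\lim_{\Delta\to5/2}\hat k_\Delta\big(\ell,i(\ell+\tfrac12)\big)=-\tfrac16(\ell+\tfrac12).\tag{3}
$$

For $\mathrm{Re}\,\Omega\ge0$, the function $\Pi_L(i\Omega)$ has simple poles at $\Omega=L+1+2j$, simple zeros at $\Omega=L+2+2j$, and no others.

## 3. AN $O(N)$ MODEL ON THE FUZZY SPHERE

### 3.1. Hamiltonian and Symmetries

The LLL has $n=2s+1$ orbitals, and we set $R=\sqrt n$ as in Reference 3. Let $N$ be odd and $K=2^{(N-1)/2}$. Choose anticommuting Hermitian $K\times K$ matrices $\gamma^1,\dots,\gamma^N$ with $(\gamma^a)^2=1$.

We take $2K$ fermion flavors $\Psi=(\psi_+,\psi_-)$ at half filling, with Pauli matrices $\tau$ acting on the label $\pm$. The field $\Psi(\mathbf x)$ annihilates the normalized LLL coherent state $|\mathbf x\rangle$. The measure has total area $n$, so $\int d^2\mathbf x\,|\mathbf x\rangle\langle\mathbf x|=1$. Define

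$$
m^a(\mathbf x)=\Psi^\dagger(\tau^x\otimes\gamma^a)\Psi,\qquad \rho(\mathbf x)=\tfrac12\big[K-\Psi^\dagger\tau^z\Psi\big].
$$

For $g>0$ the Hamiltonian is

$$
H=\int d^2\mathbf x\,\Big[h\,\rho(\mathbf x)+\frac gN\,\rho(\mathbf x)^2-\frac1{4K}\sum_{a=1}^N m^a(\mathbf x)^2\Big].\tag{4}
$$

It contains only a transverse field and contact density–density interactions. For $N=1$ and $N=3$ the flavors, filling, order parameter, and field are those of the Ising model [2] and the $O(3)$ bilayer [4], although the interactions differ.

At large $h$ the ground state approaches the state $|\mathrm{FS}\rangle$ in which all $\psi_+$ orbitals are filled. The operator $\mathcal N=\int\rho$ counts particle–hole pairs above it. Besides $SO(3)$ rotations, $H$ has an $O(N)$ symmetry generated by the flavor matrices $\tau^z\otimes\gamma^a$, each of which reflects one $m^a$. We fix phases by making $|\mathrm{FS}\rangle$ invariant.

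### 3.2. Main Results

Set

$$
h_c=1-(2\ln2-1)\,g .
$$

**Theorem 1.** *Fix $g>0$ and $r\ge0$, and let $h=h_c$. List the $O(N-r)$-invariant levels $E_j$ of $H$ and the dimensions $\Delta_j$ in $\mathfrak F_r$ in increasing order, with multiplicity. Then for every $j$,*

$$
\lim_{n\to\infty}\lim_{N\to\infty}R\,(E_j-E_{\rm vac})=\Delta_j .
$$

*The same holds within each symmetry sector of $SO(3)\times O(r)$.*

**Theorem 2.** *Fix $g>0$. There are numbers $h_1(n)$, $v_1(n)$, and $\varepsilon=R^{-1}(1+O(1/n))$ with the following property. Let $E$ be the lowest level in one of the sectors of Table 1, at $h=h_c+h_1/N$. For each sufficiently large $n$, as $N\to\infty$,*

$$
E-E_{\rm vac}=\varepsilon\Big(1+\frac{v_1}N\Big)\Big[\Delta^{(0)}(n)+\frac{\Delta^{(1)}(n)}N\Big]+O(N^{-3/2}).
$$

*As $n\to\infty$, the coefficients converge to the entries of Table 1, and $\Delta^{(0)}$ does so with error $O(1/R)$. One may determine $h_1$ and $v_1$ by requiring that $\Delta^{(1)}(n)$ be equal for $\phi$, $\partial\phi$, and $\partial^2\phi$.*

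**Table 1.** Limits of the coefficients in Theorem 2. They equal the WF values [11].

| Operator | $O(N)$ representation | Spin | $\Delta^{(0)}$ | $\Delta^{(1)}$ |
|---|---|---|---|---|
| $\partial^\ell\phi$ | vector | $\ell$ | $\ell+\frac12$ | $\frac4{3\pi^2}$ |
| $\phi^k$ | traceless symmetric, rank $k$ | $0$ | $\frac k2$ | $\frac{4k(3k-2)}{3\pi^2}$ |
| $J_\mu$ | antisymmetric, rank 2 | $1$ | $2$ | $0$ |

Three remarks are useful. First, the couplings in Theorem 1 do not depend on $n$, so the conformal mass is generated by the model itself. Second, the calibration in Theorem 2 is the one used in numerical work, where the field and velocity are fixed by the spacing of a conformal tower. It uses no anomalous dimension as input. Third, the limits do not depend on $g$, as universality requires.

## 4. LARGE-$N$ SOLUTION AT FINITE SIZE

In this section $n$ is fixed, and constants may depend on it.

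Let $\hat Y_i$ be Hermitian fuzzy spherical harmonics of spins $\ell_i\le n-1$, with $\mathrm{Tr}\,\hat Y_i\hat Y_j=n\delta_{ij}$ and $\hat Y_0=1$. Write $T_i=\hat Y_i/\sqrt n$ and $\lambda_\ell=\ell(\ell+1)$. The usual LLL form factor is

$$
\int d^2\mathbf x\,\langle\mathbf x|T_i|\mathbf x\rangle\langle\mathbf x|T_j|\mathbf x\rangle=\kappa_{\ell_i}\delta_{ij},\qquad
\kappa_\ell=\prod_{j=1}^\ell\frac{n-j}{n+j}\le e^{-\lambda_\ell/n}.\tag{5}
$$

Put $B_i^{a\dagger}=K^{-1/2}\psi_-^\dagger(T_i\otimes\gamma^a)\psi_+$ and $\rho(\mathbf x)=\sum_A\langle\mathbf x|T_A|\mathbf x\rangle\rho_A$. Then, exactly,

$$
H=h\mathcal N+\frac gN\sum_A\kappa_A\rho_A^2-\frac14\sum_{i,a}\kappa_i(B_i^a+B_i^{a\dagger})^2,\tag{6}
$$

$$
[\rho_A,B_j^{a\dagger}]=\frac1{\sqrt n}\sum_iC_{Aij}B_i^{a\dagger},\qquad C_{Aij}=\frac1{2n}\mathrm{Tr}\,\hat Y_A\{\hat Y_i,\hat Y_j\}.\tag{7}
$$

The tensor $C$ is real and totally symmetric. Also $C_{0ij}=\delta_{ij}$ and $\rho_0=\mathcal N/\sqrt n$.

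### 4.1. Approximate Oscillators

We use the following lemma twice. Consider a graded Hilbert space whose graded pieces are finite dimensional, with commuting operators $B_1,\dots,B_d$ that lower the degree by one. Put

$$
\mathsf E_{\mu\nu}=[B_\mu,B_\nu^\dagger]-\delta_{\mu\nu},\qquad \mathsf F_{\mu\nu\lambda}=[\mathsf E_{\mu\nu},B_\lambda^\dagger],
$$

and assume that each $\mathsf F$ commutes with all the $B^\dagger$. Let $\mathcal K$ be the common kernel of the $B_\mu$, and let $\mathcal F$ be the Fock space of $d$ bosons $b_\mu$. Define $\mathcal W$ on $\mathcal F\otimes\mathcal K$ by $\mathcal W\big(f(b^\dagger)|0\rangle\otimes|v\rangle\big)=f(B^\dagger)|v\rangle$.

**Lemma 1.** *The map $\mathcal W$ is onto, $B_\mu^\dagger\mathcal W=\mathcal Wb_\mu^\dagger$, and*

$$
\mathsf R_\mu\equiv B_\mu\mathcal W-\mathcal Wb_\mu=\sum_\nu\mathsf E_{\mu\nu}\mathcal Wb_\nu-\frac12\sum_{\nu\lambda}\mathsf F_{\mu\nu\lambda}\mathcal Wb_\nu b_\lambda .\tag{8}
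$$

*Suppose that $\|\mathsf E\|,\|\mathsf F\|\le\delta$ on degrees at most $\Lambda$, and that $(d\Lambda)^4\delta\le\frac18$. Then on those degrees $\|\mathcal W^\dagger\mathcal W-1\|$ and $\|\mathsf R_\mu\|$ are at most $8(d\Lambda)^4\delta$.*

*Proof.* The orthogonal complement of $\mathcal K$ is spanned by the ranges of the $B_\mu^\dagger$, so surjectivity follows by induction on the degree. Equation 8 follows by commuting $B_\mu$ through $e^{t\cdot B^\dagger}$, since the commutator series stops at second order. It gives $\|\mathsf R_\mu\|\le2d^2\Lambda\delta\|\mathcal W\|$.

For $G=\mathcal W^\dagger\mathcal W$ we have $b_\mu G=Gb_\mu+\mathcal W^\dagger\mathsf R_\mu$. Hence

$$
\Big(\sum_\mu b_\mu^\dagger b_\mu\Big)(G-1)=\sum_\mu b_\mu^\dagger(G-1)b_\mu+\mathcal E,\qquad\|\mathcal E\|\le2d^3\Lambda^{3/2}\delta\|G\| .
$$

Let $G_{jj'}$ be the block of $G-1$ between boson numbers $j\ge j'$. It vanishes for $j'=0$. Otherwise the identity gives $\|G_{jj'}\|\le\sqrt{j'/j}\,\|G_{j-1,j'-1}\|+\|\mathcal E\|$. By induction and Hermiticity, every block has norm at most $\Lambda\|\mathcal E\|$. Therefore $\|G-1\|\le4(d\Lambda)^4\delta\|G\|$. This implies $\|G\|\le2$ and both bounds. ∎

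We also need localization in the degree [16]. Suppose a Hamiltonian changes the degree by at most four, and its degree-changing part has norm at most $a$ on degrees up to $2\Lambda$. Choose smooth functions of the degree with $f^2+\tilde f^2=1$, where $f=1$ below $\Lambda/2$ and $f=0$ above $\Lambda$. The double commutator formula gives

$$
H=fHf+\tilde fH\tilde f+O(a/\Lambda^2).
$$

By the min–max principle, restricting to degrees at most $\Lambda$ then moves an eigenvalue by $O(a/\Lambda^2)$, provided it lies below the infimum of $H$ on degrees at least $\Lambda/2$.

### 4.2. From Fermions to Magnons

Define $\eta>1$ by the gap equation

$$
\eta=h+2g\bar\rho(\eta),\qquad\bar\rho(\eta)=\frac1n\sum_{\ell=0}^{n-1}(2\ell+1)f\Big(1-\frac{\kappa_\ell}\eta\Big),\qquad f(y)=\frac{(1-\sqrt y)^2}{4\sqrt y}.\tag{9}
$$

Since $\bar\rho$ decreases from $+\infty$ to $0$, the solution is unique and $d\eta/dh>0$. Put

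$$
\varepsilon=\frac\eta{\sqrt n},\qquad e_\ell^2=n\Big(1-\frac{\kappa_\ell}\eta\Big),\qquad g_L=\frac{g\kappa_L}\varepsilon,\qquad t^\pm_{Aij}=\frac{C_{Aij}}{2\sqrt{e_ie_j}}\Big(1\pm\frac{e_ie_j}n\Big).
$$

For $N$-component bosons $a_i$, define

$$
H_B=\sum_ie_i\,a_i^\dagger\!\cdot a_i+\sum_Ag_AQ_A^2,\qquad
Q_A=\frac1{\sqrt N}\sum_{ij}\Big[t^+_{Aij}\,a_i^\dagger\!\cdot a_j+\tfrac12t^-_{Aij}\,(a_i\!\cdot a_j+\mathrm{h.c.})\Big].\tag{10}
$$

**Proposition 1.** *For large $N$, the excitation energies of $H$ below $\eta/2$ agree with those of $\varepsilon H_B$ up to $O(N^{-5})$, with the same multiplicities and quantum numbers.*

*Proof.* Apply Lemma 1 to the $B_i^a$, with degree $\mathcal N$, $d=Nn^2$, and $\Lambda=N^6$. Here $\mathsf E$ is $1/K$ times a one-body operator of the particles and holes, so $\|\mathsf E\|\le2\Lambda/K$. The operator $\mathsf F$ creates a pair, so it commutes with the $B^\dagger$, and $\|\mathsf F\|=O(\Lambda^{3/2}/K)$. Thus all errors in Lemma 1 are exponentially small in $N$.

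By Equation 7, $\rho_A$ preserves $\mathcal K$, and

$$
\rho_A\mathcal W=\mathcal W\Big(n^{-1/2}\sum_{ij}C_{Aij}\,b_i^\dagger\!\cdot b_j+\rho_A|_{\mathcal K}\Big).
$$

Let $\tilde H$ be Equation 6 with this substitution and with $B$ replaced by $b$. The map $\mathcal W$ respects the symmetries. By min–max, the restrictions of $H$ and $\tilde H$ to degrees at most $\Lambda$ have exponentially close eigenvalues.

Both Hamiltonians are bounded below by $g\mathcal N^2/(Nn)-CN(\mathcal N+1)$, and their degree-changing parts have $a=O(N\Lambda)$. Removing the restriction therefore costs $O(N^{-5})$ for levels of size $O(N)$.

Now substitute $b_i=u_ia_i+v_ia_i^\dagger$ with $u_i\pm v_i=(\sqrt n/e_i)^{\pm1/2}$. This diagonalizes $\eta\,b_i^\dagger b_i-\frac14\kappa_i(b_i+b_i^\dagger)^2$ with frequency $\varepsilon e_i$. Since $v_i^2=f(e_i^2/n)$, the vacuum value of the bosonic part of $\rho_A$ is $N\sqrt n\,\bar\rho\,\delta_{A0}$. Completing the square and using Equation 9, we find on the degree-$k$ part of $\mathcal K$

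$$
\tilde H/\varepsilon=\text{const}+\sum_ie_i\,a_i^\dagger\!\cdot a_i+k\sqrt n+\sum_Ag_A\big(Q_A+N^{-1/2}\rho_A|_{\mathcal K}\big)^2 .
$$

The constant is independent of $k$, and we drop it. The part $k=0$ is spanned by $|\mathrm{FS}\rangle$ and gives $H_B$. Its ground energy $E_B$ is bounded in $N$, as the Fock vacuum shows.

For $k\ge1$ we have $\|\rho_A|_{\mathcal K}\|\le k$. The inequality $(Q+S)^2\ge(1-N^{-1/2})Q^2-N^{1/2}S^2$ gives the lower bound $(1-N^{-1/2})E_B+k\sqrt n-Ck^2N^{-1/2}$. Dropping the squares gives the lower bound $k\sqrt n$. Using the first for bounded $k$ and the second for large $k$, every sector with $k\ge1$ lies above $E_B+\sqrt n-o(1)$. ∎

### 4.3. Singlet Modes

Introduce bosons $\beta_{ij}=\beta_{ji}$ with $[\beta_{ij},\beta_{kl}^\dagger]=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Put $X_A=\frac12\sum_{ij}t^-_{Aij}(\beta_{ij}+\beta_{ij}^\dagger)$ and

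$$
H^{(0)}=\sum_{a\le r}\sum_ie_i\,a_i^{a\dagger}a_i^a+H_S,\qquad H_S=\frac12\sum_{ij}(e_i+e_j)\beta_{ij}^\dagger\beta_{ij}+\sum_Ag_AX_A^2 .
$$

**Proposition 2.** *As $N\to\infty$, the $O(N-r)$-invariant eigenvalues of $H_B$ converge to those of $H^{(0)}$, in each sector of $SO(3)\times O(r)$.*

*Proof.* Apply Lemma 1 to the invariant states of the last $N-r$ components. The lowering operators are $N^{-1/2}\sum_{a>r}a_i^aa_j^a$ for $i\le j$, divided by $\sqrt2$ when $i=j$. Orthogonal invariants are generated by inner products, so $\mathcal K$ is the vacuum line.

Here $N\mathsf E$ is a number-conserving bilinear plus a constant, and $N\mathsf F$ is a combination of the raising operators. Thus we may take $\Lambda=N^{1/20}$ and $\delta=O(\Lambda^2/N)$. Equation 8 gives the exact relation

$$
Q_A\mathcal W=\mathcal W\big[X_A+N^{-1/2}(q_A+U_A)+N^{-1}V_A\big].\tag{11}
$$

The operator $q_A$ is the sum in Equation 10 restricted to the first $r$ components, without the prefactor $N^{-1/2}$. The operators $U_A$ and $V_A$ are $N$-independent polynomials in $\beta,\beta^\dagger$, and $U_A$ is quadratic.

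On states with at most $\Lambda$ quanta, the quadratic forms of $H_B$ and $H^{(0)}$ therefore differ by $o(1)$. Both Hamiltonians are at least $e_0$ times the number of quanta (counting $\beta$ as two), and $a=O(\Lambda)$. Localization completes the proof. ∎

No multiplet is missed. A representation whose Young diagram has $r$ boxes needs at least $r$ quanta, and it contains an $O(N-r)$-invariant vector. So one finite $r$ captures all levels below a given energy. In particular, the ground state is a unique singlet for large $N$.

The Hamiltonian $H_S$ is quadratic. At spin $L$, its squared frequencies $\Omega_\alpha^2$ are the eigenvalues of a positive rank-one perturbation of the matrix $\mathrm{diag}\,(e_i+e_j)^2$. Hence

$$
\frac{\prod_\alpha(\Omega_\alpha^2+\omega^2)}{\prod_{\rm pairs}\big((e_i+e_j)^2+\omega^2\big)}=1+2g_L\chi_L(\omega),\qquad
\chi_L(\omega)=\sum_{ij}\frac{(t^-_{Aij})^2(e_i+e_j)}{(e_i+e_j)^2+\omega^2}.\tag{12}
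$$

Here $A$ is any harmonic of spin $L$, and the lower product runs over pair multiplets of total spin $L$. For $L\ge n$ there is no perturbation.

With $\zeta_\alpha=|2g_L\langle\alpha|X_A|0\rangle|^2$, the screened interaction and its one-sided transform are

$$
D_L(\omega)=\frac1{(2g_L)^{-1}+\chi_L(\omega)}=2g_L-\sum_\alpha\frac{2\Omega_\alpha\zeta_\alpha}{\Omega_\alpha^2+\omega^2},\qquad
\mathcal D_L(x)=g_L-\sum_\alpha\frac{\zeta_\alpha}{\Omega_\alpha+x}.
$$

Term-by-term integration shows that, for $x>-\min\Omega_\alpha$,

$$
\mathcal D_L(x)=\int\frac{d\omega}{2\pi}\,\frac{x\,D_L(\omega)}{x^2+\omega^2}+\Theta(-x)D_L(ix),\qquad\Theta(0)=\tfrac12 .\tag{13}
$$

The integral is read as zero at $x=0$. In particular, $\mathcal D_L(x)+\mathcal D_L(-x)=D_L(ix)$.

### 4.4. The $1/N$ Correction

**Proposition 3.** *Let $|\varphi\rangle$ be a state of the first $r$ components with energy $e_\varphi$. Suppose its product with the ground state of $H_S$ is a nondegenerate eigenvector of $H^{(0)}$ within its symmetry sector. Then the corresponding gap of $H_B$ is $e_\varphi+e_\varphi^{(1)}/N+O(N^{-3/2})$, where*

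$$
e^{(1)}_\varphi=y\langle\varphi|q_0|\varphi\rangle+\sum_{A,\varphi'}|\langle\varphi'|q_A|\varphi\rangle|^2\,\mathcal D_A(e_{\varphi'}-e_\varphi)-(\text{the same for the vacuum}).\tag{14}
$$

*The constant $y$ is independent of $\varphi$. For the gaps of $H/\varepsilon$, it can be given any value by a shift of $h$ of order $1/N$.*

*Proof.* By Equation 11, $H_B\mathcal W=\mathcal W(H^{(0)}+N^{-1/2}H^{(1)}+N^{-1}H^{(2)}+\cdots)$, a finite sum with polynomial coefficients. Apart from terms containing only $\beta$ and $\beta^\dagger$,

$$
H^{(1)}=2\sum_Ag_AX_Aq_A,\qquad H^{(2)}=\sum_Ag_A(q_A^2+2q_AU_A).
$$

The eigenvectors of the positive quadratic operator $H^{(0)}$ have finite moments of the number operator of all orders. Polynomials in the oscillators and the reduced resolvent preserve this property. The Rayleigh–Schrödinger vector through order $1/N$ is therefore well defined, and cutting it at degree $\Lambda$ causes an error smaller than any power of $1/N$.

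Its image under $\mathcal W$ is an approximate eigenvector of the self-adjoint $H_B$, with residual $O(N^{-3/2})$. By Proposition 2 only one level of the sector is nearby, so the series gives that level to this accuracy.

The order $N^{-1/2}$ vanishes, because the full $H^{(1)}$ is odd in $\beta$. At order $1/N$ there are three kinds of terms:

1. The expectation of $g_Aq_A^2$ and the second order in $2g_AX_Aq_A$ combine into the sum in Equation 14.
2. Terms without $q_A$ cancel in the gap.
3. Terms linear in $q_A$ are $\langle\varphi|q_A|\varphi\rangle$ times an expectation in the rotation-invariant ground state of $H_S$. Only $A=0$ survives, and this defines $y$.

All estimates are locally uniform in $h$. Since $\partial(\varepsilon e_i)/\partial\eta=\sqrt n\,t^+_{0ii}$ and $d\eta/dh>0$, a shift of $h$ by $h_1/N$ adds a nonzero multiple of $h_1$ to $y$. ∎

## 5. CONFORMAL SPECTRUM AT THE CRITICAL FIELD

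From now on $h=h_c$, and constants are independent of $n$.

### 5.1. Emergence of the Conformal Mass

**Lemma 2.** *We have $\eta=1+\frac1{4n}+O(n^{-3/2})$. Consequently $e_\ell=\ell+\frac12+O(n^{-1/2})$ for fixed $\ell$, and $e_\ell$ is comparable to $\min(\ell+1,\sqrt n)$ uniformly in $\ell$.*

*Proof.* Let $\eta_*=e^{1/4n}$ and $t_\ell=(\ell+\frac12)^2/n$. From $-\ln\kappa_\ell=\sum_{j\le\ell}2\,\mathrm{artanh}(j/n)$ we get $\kappa_\ell/\eta_*=e^{-t_\ell-r_\ell}$, with $0\le r_\ell\le Ct_\ell^2/n$ for $\ell\le n/2$. Larger $\ell$ contribute exponentially little to $\bar\rho$.

The function $F(t)=f(1-e^{-t})$ obeys $|F'(t)|\le C(1+t^{-3/2})e^{-t}$. So dropping $r_\ell$ changes $\bar\rho(\eta_*)$ by $O(1/n)$. What remains is a midpoint sum, with step $n^{-1/2}$, of $2xF(x^2)$. This function is smooth on $[0,\infty)$ and has Gaussian decay. Substituting $u=\sqrt{1-e^{-t}}$,

$$
\bar\rho(\eta_*)=\int_0^\infty F(t)\,dt+O(1/n)=\int_0^1\frac{1-u}{2(1+u)}\,du+O(1/n)=\ln2-\tfrac12+O(1/n).
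$$

Thus the increasing function $\eta-h_c-2g\bar\rho(\eta)$ is $O(1/n)$ at $\eta_*$. For $\frac1{8n}\le\eta-1\le\frac1{2n}$, the $\ell=0$ term alone makes its slope at least $c\sqrt n$. Its root is therefore within $O(n^{-3/2})$ of $\eta_*$.

The statements about $e_\ell$ follow from $1-\lambda_\ell/n\le\kappa_\ell\le e^{-\lambda_\ell/n}$. ∎

### 5.2. The Fuzzy Vertex

For a mode $i$ of spin $\ell$, let $w_{\ell L}(\ell')=(2L+1)^{-1}\sum C_{Aij}^2$, where the sum runs over $A$ of spin $L$ and $j$ of spin $\ell'$. It vanishes unless $|\ell'-L|\le\ell$. Its commutative counterpart is defined by $P_\ell P_L=\sum_{\ell'}w^0_{\ell L}(\ell')P_{\ell'}$.

**Lemma 3.** *We always have $\sum_{\ell'}w_{\ell L}(\ell')\le1$. For fixed $\ell$, uniformly in $L\le n-1$,*

$$
w_{\ell L}(\ell')=w^0_{\ell L}(\ell')+O\Big(\frac{(L+1)^2}{n^2}\Big),\qquad
\sum_{\ell'}w_{\ell L}(\ell')=1-\frac{\lambda_\ell\lambda_L}{2n^2}+O\Big(\frac{(L+1)^4}{n^4}\Big).
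$$

*Proof.* Use the norm given by $\mathrm{Tr}/n$ and the usual complex harmonics. By rotation invariance, $w_{\ell L}(\ell')$ is the squared norm of the spin-$\ell'$ part of $\frac12\{\hat Y_{\ell\ell},\hat Y_{LM}\}$, averaged over $M$. The average of $\hat Y_{LM}\hat Y_{LM}^\dagger$ is the identity. The parallelogram law then gives

$$
\sum_{\ell'}w_{\ell L}(\ell')=1-\mathrm{avg}_M\big\|\tfrac12[\hat Y_{\ell\ell},\hat Y_{LM}]\big\|^2 .
$$

Let $J_\mu$ be the spin-$s$ matrices, $\mathcal L_\mu=[J_\mu,\cdot\,]$, and $\mathsf A_\mu=\{J_\mu,\cdot\,\}/n$. The operator $n\mathsf A_\mu$ is the Runge–Lenz vector of $SO(4)$. The matrix elements of $\mathsf A_\mu$ connect spins $j-1$ and $j$, and equal those of the coordinate $x_\mu$ times $\sqrt{1-j^2/n^2}$ [19].

Write $Y_{\ell\ell}=\alpha_\ell x_+^\ell$, normalized to unit mean square. Left and right multiplication by $\hat Y_{\ell\ell}$ are then

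$$
\alpha_\ell\big(1+O(n^{-2})\big)\,(\mathsf A_+\pm\mathcal L_+/n)^\ell ,
$$

where $\mathsf A_+$ and $\mathcal L_+$ commute. On spin $L$, their half sum is multiplication by $Y_{\ell\ell}$ up to $O((L+1)^2/n^2)$. This proves the first estimate.

Their half difference is $\ell\alpha_\ell x_+^{\ell-1}\mathcal L_+/n+O((L+1)^3/n^3)$. Up to a phase, the leading term is $1/n$ times the Poisson bracket with $Y_{\ell\ell}$. The average of $\nabla_a\bar Y_{LM}\nabla_bY_{LM}$ over $M$ is $\frac12\lambda_L\delta_{ab}$, so this bracket has mean square $\frac12\lambda_\ell\lambda_L$. ∎

### 5.3. Singlet Spectrum and Proof of Theorem 1

Writing $e=e_\ell$ and $e'=e_{\ell'}$, Equation 12 becomes

$$
\chi_L(\omega)=\sum_{\ell,\ell'}(2\ell+1)\,w_{L\ell}(\ell')\,\frac{(1-ee'/n)^2\,(e+e')}{4ee'\,[(e+e')^2+\omega^2]}.
$$

We have $0\le1-ee'/n\le\max(\kappa_\ell,\kappa_{\ell'})$. Fix $L$, and let $\omega$ range over a compact set avoiding $\pm i(L+1),\pm i(L+2),\dots$. By Lemmas 2 and 3, for large $n$ the summand is at most $C/(\ell+1)^2$. Its limit is the corresponding term in the mode expansion of $\frac12k_{1/2}^2$. Since $g_L\to\infty$,

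$$
(2g_L)^{-1}+\chi_L(\omega)\longrightarrow\Pi_L(\omega)\quad\text{locally uniformly.}\tag{15}
$$

The unperturbed pair energies tend to integers $\ell+\ell'+1\ge L+1$. Apply the argument principle to Equation 12 on a small circle around each such integer. Compared with the pair spectrum, exactly one spin-$L$ mode is lost at each pole $L+1+2j$ of $\Pi_L$, and exactly one is gained at each zero $L+2+2j$. No frequency accumulates anywhere else. Thus the $\Delta=1$ multiplet is replaced by the $\Delta=2$ multiplet, and the currents remain.

Finally, $\Omega_\alpha\ge e_{\lceil L/2\rceil}$, because the perturbation is positive. By Lemma 2, the number of oscillators below any given energy is bounded uniformly in $n$. The spectrum of $H^{(0)}$, measured from its ground state, therefore converges to that of $\mathfrak F_r$. Propositions 1 and 2, together with $R\varepsilon=\eta\to1$, prove Theorem 1. ∎

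## 6. ANOMALOUS DIMENSIONS

Take $r=2$ and $z_i^\dagger=(a_i^{1\dagger}+ia_i^{2\dagger})/\sqrt2$. The three rows of Table 1 correspond to the states

$$
z_i^\dagger|0\rangle\ \ (\ell_i=\ell),\qquad (z_0^\dagger)^k|0\rangle,\qquad(a_0^{1\dagger}a_i^{2\dagger}-a_0^{2\dagger}a_i^{1\dagger})|0\rangle\ \ (\ell_i=1).
$$

In $\mathfrak F_2$, energy minus spin is $\frac12$ for each $\phi$ quantum and at least $1$ for each singlet quantum. So each of these states is the unique lowest one with its $SO(3)\times O(2)$ quantum numbers, and Proposition 3 applies for large $n$. Up to $o(1)$ as $N\to\infty$, the eigenvector of $H_B$ is the traceless tensor shown, multiplied by $O(N)$-invariant pair operators. This identifies its $O(N)$ representation. The claims about $\Delta^{(0)}$ follow from Lemma 2.

For one quantum of spin $\ell$, Equation 14 gives

$$
2e_\ell\,e_\ell^{(1)}=y\Big(1+\frac{e_\ell^2}n\Big)+\mathcal S_\ell,\qquad
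\mathcal S_\ell=\sum_{L,\ell'}(2L+1)\frac{w_{\ell L}(\ell')}{2e'}\sum_\pm\Big(1\pm\frac{ee'}n\Big)^2\mathcal D_L(e'\mp e).\tag{16}
$$

The upper sign describes scattering. The lower sign describes the Bose enhancement of pair creation.

### 6.1. Separating the Ultraviolet Terms

Choose coefficients $c_\ell$, supported on a fixed finite set and convergent as $n\to\infty$, such that

$$
\sum_\ell c_\ell=\sum_\ell c_\ell e_\ell^2=0 .
$$

Equation 13 applies for large $n$, since $e-e'\le L+o(1)$ and $\Omega_\alpha\ge L+1-o(1)$ whenever $e'\le e$. It gives

$$
\sum_\ell c_\ell\mathcal S_\ell=\sum_L(2L+1)\int\frac{d\omega}{2\pi}D_L(\omega)\Phi_L(\omega)+(\text{pole terms}),\tag{17}
$$

$$
\Phi_L(\omega)=\sum_{\ell,\ell'}c_\ell\,w_{\ell L}(\ell')\,\mathrm{Re}\,\frac{1+e^2e'^2/n^2+2e(e+i\omega)/n}{e'^2-(e+i\omega)^2}.
$$

The pole terms are the finitely many multiples of $D_L(i(e-e'))$ with $\ell'\le\ell$.

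**Lemma 4.** *Let $p^2=1+L^2+\omega^2$ and $\xi=1+L^2/n$. For real $\omega\neq0$,*

$$
0\le D_L(\omega)\le Ce^{-L^2/n}\min(p^2,\sqrt n),\tag{18}
$$

$$
|\Phi_L(\omega)|\le C\xi^C\big(p^{-6}+n^{-1/2}p^{-4}+n^{-3/2}p^{-2}\big).\tag{19}
$$

*Proof.* Keeping only the term $i=0$, $j=A$ in Equation 12 gives $\chi_L\ge c/p^2$, so $D_L\le Cp^2$. Also $D_L\le2g_L\le C\sqrt n\,e^{-L^2/n}$. These two bounds give Equation 18.

For bounded $p$, the function $\Phi_L$ is bounded, because $e'-e$ is either zero or bounded away from zero. For $L>n/4$ we have $|\Phi_L|\le C/(n+\omega^2)$, and $\xi^C$ absorbs any fixed power of $n$. It remains to treat large $p$ with $L\le n/4$. In the rest of the proof, $O(\cdot)$ may include powers of $\xi$. In particular, $L=O(\sqrt n)$.

*Moments of the vertex.* Let $x=\lambda_{\ell'}-\lambda_L=O(L+1)$. The coefficient of $\sin^{2k}(\theta/2)$ in $P_\ell(\cos\theta)$ is $(-1)^k\prod_{j<k}(\lambda_\ell-\lambda_j)/k!^2$. Comparing coefficients in $P_\ell P_L=\sum w^0P_{\ell'}$ shows that the moments of $x$ are polynomials in $\lambda_L$, with

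$$
\sum w^0x=\lambda_\ell,\qquad\sum w^0x^2=\lambda_\ell^2+2\lambda_\ell\lambda_L,\qquad\sum w^0x^3=O(1+L^2).
$$

The last estimate holds because a polynomial in $\lambda_L$ that is $O(L^3)$ has degree at most one.

Put $\vartheta=\kappa_L/\eta$ and $u=e_{\ell'}^2-e_L^2=n\vartheta(1-\kappa_{\ell'}/\kappa_L)$. Since $\ln(\kappa_{\ell'}/\kappa_L)=-x/n+O((L+1)^3/n^3)$,

$$
u=\vartheta\Big(x-\frac{x^2}{2n}\Big)+O\Big(\frac{(L+1)^3}{n^2}\Big).
$$

Also $|u|\le C\vartheta(L+1)\le C'e_L$, with no powers of $\xi$. Write $\langle\cdot\rangle$ for the sum over $\ell'$ with weights $w_{\ell L}$. Lemma 3 now gives

$$
\begin{aligned}
\langle1\rangle&=1-\frac{\lambda_\ell\lambda_L}{2n^2}+O(n^{-2}),&\qquad\langle u\rangle&=\vartheta\lambda_\ell\Big(1-\frac{\lambda_L}n\Big)+O(n^{-1/2}),\\
\langle u^2\rangle&=2\vartheta^2\lambda_\ell\lambda_L+O(1+L^2n^{-1/2}),&\langle u^3\rangle&=O(1+L^2).
\end{aligned}
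$$

*Expansion of the summand.* The denominator in $\Phi_L$ is $Z+\delta$, where $Z=e_L^2+\omega^2\ge cp^2/\xi$ and $\delta=u-e^2-2ie\omega$. Here $Z$ is large and $|\delta|\le C\sqrt Z$. We expand through $\delta^3$, with remainder $O(Z^{-3})$. The cubic term is also $O(p^{-6})$, because

$$
\langle\mathrm{Re}\,\delta^3\rangle=\big\langle(u-e^2)^3-12e^2\omega^2(u-e^2)\big\rangle=O(p^2).
$$

The $1/n$ terms of the numerator are needed only up to $O(n^{-1}p^{-3})$, which is bounded by $n^{-1/2}p^{-4}+n^{-3/2}p^{-2}$. Up to errors allowed by Equation 19, the sum over $\ell'$ is therefore

$$
\frac1Z+\lambda_\ell\Big[\frac{2\vartheta^2\lambda_L}{Z^3}-\frac{\vartheta(1-\lambda_L/n)}{Z^2}-\frac{\lambda_L}{2n^2Z}\Big]
+e_\ell^2\Big[\frac1{Z^2}-\frac{4\omega^2}{Z^3}+\frac{2n+e_L^2}{n^2Z}-\frac{4\omega^2}{nZ^2}\Big].\tag{20}
$$

Both brackets are independent of $\ell$, and the first is $O(p^{-4}+n^{-1}p^{-2})$. Moreover, $\lambda_\ell=\eta e_\ell^2-n(\eta-1)+O(1/n)$. Summing against $c_\ell$ thus cancels Equation 20 up to allowed errors. ∎

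The term $\lambda_L/(2n^2Z)$ in Equation 20 comes from noncommutativity, through the commutator in Lemma 3. It multiplies $\lambda_\ell$, so it affects only the two calibration constants. This explains why the levels computed here show no UV-IR mixing.

### 6.2. The Vector Tower

Insert Lemma 4 into Equation 17. The first term of Equation 19 gives an integrand bounded by $C(2L+1)p^{-4}$, which is integrable over $\omega$ and summable over $L$. The second and third terms contribute in total $O(n^{-1/4})$ and $O(n^{-1/2})$.

We may therefore pass to the limit using Equation 15. The pole terms also converge, since $|\ell-\ell'|\le L$ lies below every pole and zero of $\Pi_L$. Thus

$$
\sum_\ell c_\ell\mathcal S_\ell\longrightarrow\mathcal I[1/\Pi]=-\frac{16}{\pi^2}\,\mathcal I[\hat k_2].
$$

Here $\mathcal I[D]$ is the right-hand side of Equation 17 at $n=\infty$, regarded as a linear functional of $D$. It has $e_\ell=\ell+\frac12$, weights $w^0$, and $|\Phi_L|\le Cp^{-6}$.

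To evaluate it, first take $D=\hat k_\Delta$ with $\frac12<\Delta<1$. The sums then converge absolutely for each $\ell$ separately. Equation 13 becomes

$$
\mathcal D_L(x)=\frac12\int d\tau\,e^{-x|\tau|}\langle P_Lk_\Delta\rangle_{S^2}.
$$

Since $w^0_{\ell L}(\ell')=(2\ell'+1)\langle P_\ell P_LP_{\ell'}\rangle_{S^2}$, the sums over $L$ and $\ell'$ reassemble $k_\Delta$ and $k_{1/2}$:

$$
\mathcal I[\hat k_\Delta]=\sum_\ell c_\ell\int d\tau\,\cosh(e_\ell\tau)\,\langle P_\ell\,k_\Delta k_{1/2}\rangle_{S^2}=\sum_\ell c_\ell\,\hat k_{\Delta+1/2}(\ell,ie_\ell).
$$

By Stirling's formula, $|\hat k_\Delta|\le Cp^{2\mathrm{Re}\Delta-3}$ locally uniformly away from the poles of $\Gamma(\frac32-\Delta)$. So the left-hand side is meromorphic for $0<\mathrm{Re}\,\Delta<3$ and regular at $\Delta=2$. Continuing the identity to that point and using Equation 3,

$$
\lim_{n\to\infty}\sum_\ell c_\ell\Big(\mathcal S_\ell-\frac8{3\pi^2}e_\ell\Big)=0 .
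$$

Define $A_n$ and $B_n$ by $\mathcal S_\ell-\frac8{3\pi^2}e_\ell=A_n+B_ne_\ell^2$ for $\ell=0,1$. Choosing $c$ supported on $\{0,1,\ell\}$ extends this relation to every fixed $\ell$, with error $o(1)$. Equation 16 becomes

$$
e_\ell^{(1)}=\frac{y+A_n}{2e_\ell}+\frac12\Big(\frac yn+B_n\Big)e_\ell+\frac4{3\pi^2}+o(1).\tag{21}
$$

Choose $h_1$ so that $y=-A_n$, and put $v_1=\frac12(y/n+B_n)$. Then $\Delta^{(1)}=e_\ell^{(1)}-v_1e_\ell\to4/(3\pi^2)$ for every $\ell$.

The functions $1/e$, $e$, and $1$ are linearly independent on $\{\frac12,\frac32,\frac52\}$. So the calibration by $\ell=0,1,2$ stated in Theorem 2 has a unique solution, and it differs from the present choice by $o(1)$ in each $\Delta^{(1)}$.

### 6.3. Symmetric Tensors and the Current

The other two states are traceless, so the operators $a_i\cdot a_j$ annihilate them. The pair-creation part of Equation 14, after subtracting the vacuum, is then a sum of one-particle terms. Only the $t^+$ part produces an interaction between quanta.

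For $(z_0^\dagger)^k|0\rangle$, the diagonal element of $q_0$ is $k\,t^+_{000}$, and each off-diagonal transition probability is $k$ times its one-particle value. Hence

$$
e^{(1)}=k\,e_0^{(1)}+\tfrac12k(k-1)\,(t^+_{000})^2D_0(0).
$$

Since $t^+_{000}\to1$, Equations 2 and 15 give

$$
\Delta^{(1)}\to\frac{4k}{3\pi^2}+\frac{4k(k-1)}{\pi^2}=\frac{4k(3k-2)}{3\pi^2}.
$$

For the current, the diagonal element of $q_0$ adds a direct term. Antisymmetry forbids the transitions $0\to i$ and $i\to0$, and removing them subtracts $(t^+_{i0i})^2[\mathcal D_1(e_1-e_0)+\mathcal D_1(e_0-e_1)]$. Therefore

$$
e^{(1)}=e_0^{(1)}+e_1^{(1)}+t^+_{000}\,t^+_{0ii}\,D_0(0)-(t^+_{i0i})^2D_1\big(i(e_1-e_0)\big).
$$

Both vertex products tend to $\frac13$. By Equation 2,

$$
\Delta^{(1)}\to\frac8{3\pi^2}+\frac8{3\pi^2}-\frac{16}{3\pi^2}=0 .
$$

Together with Proposition 1, this completes the proof of Theorem 2. ∎

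The last cancellation is an independent check. The calibration did not involve the current, and yet its dimension stays at $2$, as conservation requires.

## 7. OUTLOOK AND OPEN QUESTIONS

For the Hamiltonian in Equation 4, the state-operator correspondence of an interacting CFT follows from the LLL fermions, in full at leading order and for the operators of Table 1 at the next. The following questions remain open.

1. Our error bounds in $N$ are not uniform in $n$. The theorems do not establish a conformal limit at fixed $N$, and in particular not for the Ising transition. At $N=1$ a pure contact interaction has no Ising transition [9].

2. The shift $h_1(n)$ is calibrated at each size. Showing that one size-independent value suffices requires evaluating the constant $y$ in Equation 14.

3. Singlets are treated only at leading order. The $1/N$ shift of $\Delta_\sigma$, and its absence for the stress tensor, should follow from the terms $U_A$ and $V_A$ in Equation 11.

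4. The number of flavors grows exponentially with $N$. It would be useful to obtain similar control over the model with $N+1$ flavors [5].

5. We have proved convergence of spectra. Correlators, defects, and the $F$-function of this model are natural next targets.

## LITERATURE CITED

1. J. L. Cardy, *J. Phys. A* 18, L757 (1985).
2. W. Zhu, C. Han, E. Huffman, J. S. Hofmann, and Y.-C. He, *Phys. Rev. X* 13, 021009 (2023).
3. Y.-C. He and W. Zhu, "A Fuzzy Sphere Journey in Critical Phenomena," arXiv:2607.01310.
4. C. Han, L. Hu, and W. Zhu, arXiv:2312.04047.
5. W. Guo, Z. Zhou, T.-C. Wei, and Y.-C. He, arXiv:2512.02234.
6. A. Dey et al., arXiv:2510.09755 and arXiv:2604.18705.
7. Y.-C. He, arXiv:2506.14904.
8. L. Eck and Z. Wang, arXiv:2602.15025.
9. M. Dedushenko, arXiv:2610.38702 and arXiv:2611.38286.
10. K. Mizohata, T. Seko, and A. Tsuchiya, arXiv:2611.12071.
11. S.-K. Ma, *Phys. Rev. A* 7, 2172 (1973); J. Henriksson, *Phys. Rep.* 1002, 1 (2023), and references therein.
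12. H. Neuberger, arXiv:1410.2820.
13. S. Whitsitt et al., arXiv:1701.03111.
14. S. S. Pufu and S. Sachdev, *JHEP* 09 (2013) 127.
15. F. J. Dyson, *Phys. Rev.* 102, 1217 (1956); L. D. Mlodinow and N. Papanicolaou, *Ann. Phys.* 128, 314 (1980).
16. M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, arXiv:1211.2778, Section 6.
17. M. Flato and C. Fronsdal, *Lett. Math. Phys.* 2, 421 (1978); I. R. Klebanov and A. M. Polyakov, *Phys. Lett. B* 550, 213 (2002).
18. E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chapter IV.
19. L. C. Biedenharn, *J. Math. Phys.* 2, 433 (1961).
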